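\documentclass[pra,twocolumn,aps,amsmath,amssymb,floatfix,nofootinbib]{revtex4-1}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\head}[1]{\par\vspace{0.3cm}{\bf #1}}
\newcommand{\stmt}[2]{\par\vspace{0.15cm}{\bf #1} {\it #2}\par\vspace{0.15cm}}

\begin{document}

\title{Proof of chaos in the $SU_3$ shell model of trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-level ions driven by spin-dependent forces realize a collective $SU_3$
model whose chaos has so far been inferred from numerics. We prove that its
classical limit has Smale horseshoes at every coupling above the
symmetry-breaking threshold, and that two forces suffice. We also find all
parameters with a second polynomial integral, exclude further few-body conserved
charges in the other cases, and show that the level populations of a long chain
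follow the chaotic trajectories even for nonuniform couplings.
\end{abstract}

\maketitle

Quantum simulation with trapped ions has moved beyond two-level systems. Spin-1
chains~\cite{senko} and qudit processors~\cite{ringbauer} have been built, and
ion crystals have shown signatures of collective chaos~\cite{bullock}. For chaos
a third level makes a qualitative difference. A collective $SU_2$ spin with a
static Hamiltonian has one classical degree of freedom and is integrable, while
a collective $SU_3$ spin has at least two.

Gra\ss, Juli\'a-D\'iaz, Ku\'s, and Lewenstein~\cite{grass} proposed to realize
such a spin with three Raman couplings, and found signatures of chaos for eight
and ten ions. Their evidence is numerical. So is the evidence for the
three-level Lipkin-Meshkov-Glick (LMG)
model~\cite{meredith,gnutzmann,mayorgas} and for related all-to-all
models~\cite{rautenberg,balducci}.

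Rigorous results are scarce. The closest one we know is due to Sawicki and
Ku\'s~\cite{sawicki}, who proved nonintegrability of one particular $SU_3$
Hamiltonian on a six-dimensional phase space. That Hamiltonian is not the one of
the ions, and it is integrable on permutation-symmetric states. Moreover,
nonintegrability alone does not imply chaotic motion. Homoclinic chaos has been
obtained for a nonlinear trimer by Melnikov's method, with a weakly coupled
third mode~\cite{hennig}.

In this letter we prove that the classical limit of the Hamiltonian of
Ref.~\cite{grass} is chaotic throughout its symmetry-broken phase, with no small
coupling and no exceptional values. We then classify the conservation laws for
arbitrary couplings and fields, and derive consequences for finitely many ions.
The longer calculations are in the Supplementary Material at the end.

\head{Collective couplings in an ion chain:}
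Each pair $\alpha=(\sigma\sigma')$ of the levels $1,2,3$ is driven by a force
proportional to $\tau_\alpha=\ket{\sigma}\bra{\sigma'}+{\rm H.c.}$ We take the
elimination of the phonons~\cite{kim,grass} as given. With $\hbar=1$ and
$S_{\sigma\sigma'}=\sum_{i=1}^N\ket{\sigma}\bra{\sigma'}^{(i)}$, it yields
\begin{align}
H_{\rm spin}=\sum_\sigma\epsilon_\sigma S_{\sigma\sigma}
+\frac12\sum_\alpha\sum_{i,j=1}^N J^{(i,j)}_\alpha
\tau^{(i)}_\alpha\tau^{(j)}_\alpha .
\label{hspin}
\end{align}
For uniform illumination, the eigenvectors of the real symmetric matrix
$J_\alpha$ are the vibrational modes $m$. Its eigenvalues are
$j_{m\alpha}\propto1/(\mu_\alpha^2-\omega_{m\alpha}^2)$, with $\mu_\alpha$ the
beat note and $\omega_{m\alpha}$ the mode frequency. The center-of-mass (COM)
mode $m=0$ is uniform, so at any detuning all rows have the same sum,
\begin{align}
\sum_jJ^{(i,j)}_\alpha=j_{0\alpha}\equiv-K_\alpha/2 .
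\label{row}
\end{align}

\head{The shell model and its classical limit:}
If only the COM mode contributes, Eq.~(\ref{hspin}) becomes
\begin{align}
H=\sum_\sigma\epsilon_\sigma S_{\sigma\sigma}
-\sum_{\sigma<\sigma'}\frac{K_{\sigma\sigma'}}{4N}
(S_{\sigma\sigma'}+S_{\sigma'\sigma})^2 .
\label{H}
\end{align}
The model $H_{\rm ideal}$ of Ref.~\cite{grass} has
$\epsilon=(B,0,-B)$ and $K_{\sigma\sigma'}=K=-2NJ$. In terms of the Casimir
operator $C_2=\sum_{\sigma,\sigma'}S_{\sigma\sigma'}S_{\sigma'\sigma}$,
\begin{align}
H_{\rm ideal}={}&B(S_{11}-S_{33})
+\frac J2\sum_{\sigma\ne\sigma'}S_{\sigma\sigma'}^2\nonumber\\
&+\frac J2\Big(C_2-\sum_\sigma S_{\sigma\sigma}^2\Big).
\end{align}
The first line is the LMG Hamiltonian. Reference~\cite{grass} treats the second
line as a Casimir operator, but $\sum_\sigma S_{\sigma\sigma}^2$ is not constant
on the symmetric states for $N\ge2$. The two models therefore differ, and we
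work with Eq.~(\ref{H}) directly.

The coherent states are the products $\psi^{\otimes N}$, with $\psi$ a unit
vector in $\mathbb C^3$. For $N\to\infty$ at fixed $K_{\sigma\sigma'}$, the
energy per ion and the equations of motion are
\begin{align}
h&=\sum_\sigma\epsilon_\sigma|\psi_\sigma|^2
-\sum_{\sigma<\sigma'}K_{\sigma\sigma'}x_{\sigma\sigma'}^2,\nonumber\\
i\dot\psi_\sigma&=\epsilon_\sigma\psi_\sigma
-\sum_{\sigma'\ne\sigma}K_{\sigma\sigma'}x_{\sigma\sigma'}\psi_{\sigma'},
\label{flow}
\end{align}
where $x_{\sigma\sigma'}={\rm Re}\,\bar\psi_\sigma\psi_{\sigma'}$. Modulo the
global phase this is a Hamiltonian flow on $\mathbb{CP}^2$. It commutes with
the sign flips $\psi_\sigma\to-\psi_\sigma$, so the three Bloch spheres
$\psi_\sigma=0$ are invariant.

\head{Chaos in the shell model:}
Write $\Delta=\epsilon_1-\epsilon_2$ and $E=\epsilon_2-\epsilon_3$, and set
$\epsilon_2=0$.

\stmt{Theorem 1.}{Let $K_{12}>\Delta>0$, $E>0$, and $K_{23}>0$. Assume either

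(a) $K_{12}=K_{13}=K_{23}$ and $E\ge\Delta$, or

(b) $K_{13}\notin\mathcal D$, where $\mathcal D\subset\mathbb R$ is a discrete
set that depends on the other parameters and never contains $0$.

Then every energy shell with sufficiently small $h<0$ contains a hyperbolic
periodic orbit with transverse homoclinic orbits. The flow on each such shell
has a horseshoe and positive topological entropy.}

The signs of $B$ and $J$ can be changed by exchanging levels $1$ and $3$ and by
reversing time. Case (a) therefore covers $H_{\rm ideal}$ whenever
\begin{align}
2N|J|>|B|>0 .
\label{thr}
\end{align}
For $B,K>0$ this is exactly the symmetry-broken phase. Indeed,
$h+B\ge(B-K)(1-|\psi_3|^2)$ shows that $\ket3$ minimizes $h$ for $K\le B$,
while for $K>B$ a small admixture of $\ket2$ lowers the energy. Case (b) shows
that one of the three Raman couplings can be switched off.

To prove the theorem we start from an exact solution of Eq.~(\ref{flow}),
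\begin{align}
\psi=(r,\,c+iy,\,0),\quad r^2=s^2-y^2,\quad\dot y=K_{12}c\,r^2,
\label{loop}
\end{align}
with $c^2=\Delta/K_{12}$ and $s^2=1-c^2$. Explicitly, $y=s\tanh\lambda t$ and
$r=s/\cosh\lambda t$, where $\lambda=K_{12}cs$. This loop leaves the fixed point
$\ket2$, sends a burst of population into level $1$, and returns. Along it, a
small amplitude $\psi_3=u+iv$ obeys
\begin{align}
\dot u&=-K_{23}cy\,u-(E+K_{23}y^2)\,v,\nonumber\\
\dot v&=(E+K_{23}c^2+K_{13}r^2)\,u+K_{23}cy\,v .
\label{nve}
\end{align}
For $t\to\pm\infty$ this is an oscillator of frequency
$\omega=\sqrt{E(E+K_{23})}$, so $\ket2$ is a saddle-center. We put
$\nu=\omega/\lambda$. A complex solution $Y=(u,v)$ that behaves as
$e^{-i\omega t}Y_-$, $Y_-\ne0$, in the remote past satisfies
\begin{align}
Y=e^{-i\omega t}Y_++e^{i\omega t}Y_{\rm r}+o(1),\qquad t\to+\infty .
\end{align}

We use the following theorem of Lerman, Grotta Ragazzo, and
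Yagasaki~\cite{lerman,ragazzo,yagasaki}; see Theorem~2.1 and Sec.~3 of
Ref.~\cite{yy}. {\it Let an analytic Hamiltonian with two degrees of freedom
have an invariant canonical plane that contains a homoclinic loop to a
saddle-center. Suppose that the linearized transverse motion does not preserve
the oscillator energy between $t=-\infty$ and $t=+\infty$, that is,
$Y_{\rm r}\ne0$. Then all sufficiently small periodic orbits around the
saddle-center have homoclinic orbits near the loop, transverse within their
energy shells.}

The theorem applies in the gauge $\psi_2>0$, where $h$ is a polynomial in the
canonical variables $\psi_1,\psi_3$ and their conjugates. Passing to this gauge
rotates $Y$ by an angle that converges for $t\to\pm\infty$, which does not
affect whether $Y_{\rm r}$ vanishes. The small periodic orbits are hyperbolic,
lie in $\psi_1=0$, and have $h<0$. It remains to show that $Y_{\rm r}\neq0$.

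{\it Case (b).} For $K_{13}=0$, eliminating $u$ gives
\begin{align}
\ddot v+\Big(\omega^2-\frac{G\lambda^2}{\cosh^2\lambda t}\Big)v=0,\qquad
G=\frac{K_{23}(E+\Delta)}{K_{12}\Delta}.
\end{align}
This is scattering by a P\"oschl-Teller barrier. The ratio of reflection to
transmission probability is~\cite{landau}
\begin{align}
\frac{\cos^2\big(\pi\sqrt{1/4-G}\big)}{\sinh^2\pi\nu},
\label{PT}
\end{align}
which is positive for every $G>0$. The parameter $K_{13}$ enters
Eq.~(\ref{nve}) linearly, with the integrable coefficient $r^2$. The Born series
thus makes $Y_{\rm r}$ an entire function of $K_{13}$. It does not vanish at
$K_{13}=0$, so its real zeros form a discrete set $\mathcal D$.

{\it Case (a).} Here we have no closed formula, and analyticity cannot exclude
isolated reflectionless couplings. We exclude them by showing that they would
require too much amplification in imaginary time.

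Choose units with $K_{\sigma\sigma'}=1$, so that $\lambda=cs$ and $E\ge c^2$.
With $p=E+1-y^2$, Eq.~(\ref{nve}) gives
\begin{align}
\frac{d}{dt}\frac{\dot v}{p}
+\Big(E+y^2-\frac{c^2y^2}{p}-c\frac{d}{dt}\frac yp\Big)v=0 .
\end{align}
Let $t=i\xi$ with $|\xi|<\pi/(2\lambda)$. Then $y=i\eta$, where
$\eta=s\tan\lambda\xi$ covers the real line. We have $r^2=s^2+\eta^2$,
$p=r^2+E+c^2$, and $\eta'=cr^2$, with a prime denoting $d/d\xi$. The function
$f=v/\sqrt p$ obeys
\begin{align}
&f''+(V-\omega^2)f=0,\nonumber\\
&V=\eta^2r^2+c^2r^2+c^2\frac{r^4}{p^2}\,(E+1-2\eta^2).
\label{schr}
\end{align}
Equivalently, $g=rf$ obeys
\begin{align}
c^2\partial_\eta^2g+Qg=0,\qquad Q=\frac{V-\omega^2-\lambda^2}{r^4}.
\label{geq}
\end{align}
The function $Q$ is rational and equals $1+O(\eta^{-2})$. Hence there are
solutions $g_\pm=e^{\pm i\eta/c}[1+O(1/\eta)]$, with differentiable asymptotics
valid in the closed upper and lower half plane, respectively~\cite{olver}. For
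every nonzero solution on the real axis, the limits
\begin{align}
\mathcal A_\pm=\lim_{\eta\to\pm\infty}
\big(|g|^2+c^2|\partial_\eta g|^2\big)
\end{align}
exist and are positive.

Suppose that $Y_{\rm r}=0$. As a function of $y$, the vector
\begin{align}
\Phi=e^{i\omega t}Y=\Big(\frac{s+y}{s-y}\Big)^{i\nu/2}Y
\end{align}
solves a linear system whose only finite singular points are $y=\pm s$. They are
regular singular, with exponents $0$ and $\mp i\nu$. By assumption $\Phi$ has a
limit at both points, which excludes the imaginary exponents. Thus $\Phi$ is
holomorphic near $[-s,s]$, and therefore entire. On the real $\eta$ axis,
\begin{align}
Y=e^{\nu\arctan(\eta/s)}\,\Phi(i\eta)=e^{\pm\pi\nu/2}\,\hat Y
\quad\text{for }\eta\gtrless0,
\end{align}
where $\hat Y=e^{-\nu\arctan(s/\eta)}\Phi(i\eta)$ is single valued around
$\eta=\infty$. The complex conjugate of $Y(t)$ gives a second, independent
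solution that is single valued there. The factor $r/\sqrt p$ is single valued as
well.

All solutions of Eq.~(\ref{geq}) are therefore single valued for large $|\eta|$.
The one belonging to $\hat Y$ is $C_+g_++C_-g_-$, with the same constants at both
ends of the real axis. The one belonging to $Y$ then has
$\mathcal A_\pm=2e^{\pm\pi\nu}(|C_+|^2+|C_-|^2)$, so that
$\mathcal A_+/\mathcal A_-=e^{2\pi\nu}$. This contradicts the following bound,
proved in the Supplementary Material, and Theorem~1 follows.

\stmt{Lemma.}{If $0<c<1$ and $E\ge c^2$, every nonzero solution of
Eq.~(\ref{geq}) has $\mathcal A_+/\mathcal A_-<e^{2\pi\nu}$.}

The link between reflection and monodromy is known~\cite{peris,yy}. What we add
is the growth bound, which decides the question without solving the equation.

\head{Conservation laws of the shell model:}
We now allow arbitrary real $\epsilon_\sigma$ and $K_{\sigma\sigma'}$, including
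couplings below the threshold. A polynomial integral is a conserved polynomial
in the products $\bar\psi_\sigma\psi_{\sigma'}$.

\stmt{Theorem 2.}{The flow (\ref{flow}) has a polynomial integral that is not a
polynomial in $h$ if and only if

(i) at most one $K_{\sigma\sigma'}$ is nonzero, or

(ii) some pair of levels has both $K_{\sigma\sigma'}=0$ and
$\epsilon_\sigma=\epsilon_{\sigma'}$.}

In these two cases a second conserved operator exists for every $N$. In case (i)
it is the population of an uncoupled level. In case (ii), with two nonzero
couplings, label the levels so that $K_{13}=0$,
$\epsilon_1=\epsilon_3=\Delta$, and $\epsilon_2=0$. For $\sigma=1,3$ define
\begin{align}
X_\sigma=S_{\sigma2}+S_{2\sigma},\qquad
H_\sigma=\Delta S_{\sigma\sigma}+a_\sigma X_\sigma^2,
\end{align}
with $a_\sigma=-K_{\sigma2}/(4N)$. Then $H=H_1+H_3$ and
$[H_1,H]=a_1a_3[X_1^2,X_3^2]$. The operators $X_1$, $X_3$, and
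$L=i(S_{13}-S_{31})$ form an angular momentum, with Casimir operator
$X_1^2+X_3^2+L^2$. Since $L$ also commutes with $S_{11}+S_{33}$, we get
$[L^2,H]=(a_1-a_3)[X_1^2,X_3^2]$. Hence
\begin{align}
a_1a_3L^2-(a_1-a_3)H_1
\end{align}
commutes with $H$. It is an analog of Clebsch's integral for a rigid body. Its
classical limit varies on the sphere $\psi_2=0$, where $h$ is constant.
Consistently, $E+\Delta=0$ gives $G=0$, and the reflection (\ref{PT}) vanishes.

The Supplementary Material proves that there are no other cases, and derives the
following quantum statement.

\stmt{Corollary.}{Fix parameters outside (i) and (ii), and an integer $k$. There
is $\gamma_k>0$ such that, for all large $N$, every polynomial $A$ of degree at
most $k$ in the $S_{\sigma\sigma'}$ obeys
\begin{align}
\|[H,A]\|\ge\gamma_k\min_F\|A-F(H)\| .
\end{align}
The norms are taken on the symmetric subspace, and $F$ runs over polynomials of
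degree at most $k/2$.}

Thus the only $k$-body charges in this subspace are polynomials in $H$, and
every approximately conserved $k$-body operator is close to one of them. This
holds for $H_{\rm ideal}$ at every $K\ne0$. It is an all-to-all counterpart of
the absence of local charges in nonintegrable spin chains~\cite{shiraishi}.

\head{Observing the chaos with ions:}
We return to Eq.~(\ref{hspin}). The couplings need not be nearly constant. Only
the sum rule (\ref{row}) and the effective fraction $\zeta^2$ of driven modes
matter:
\begin{align}
\Lambda=\max_{m,\alpha}|j_{m\alpha}|,\qquad
\zeta^2=\max_\alpha\frac1N\sum_m\frac{j_{m\alpha}^2}{\Lambda^2}.
\end{align}

\stmt{Theorem 3.}{Let $\psi(0)^{\otimes N}$ evolve under $H_{\rm spin}$, and let
$\psi(t)$ solve Eq.~(\ref{flow}). For $t\ge0$ and every single-ion observable $O$
with $\|O\|\le1$,
\begin{align}
\Big|\frac1N\sum_i\langle O^{(i)}\rangle_t-\bra{\psi(t)}O\ket{\psi(t)}\Big|
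\le\zeta\,(e^{18\Lambda t}-1).
\end{align}}

If a bounded number of modes is driven, then $\zeta=O(N^{-1/2})$, even though
$J_\alpha^{(i,j)}$ may vary strongly along the chain.

Fix an energy shell of Theorem~1 close to $h=0$. By the
Birkhoff-Smale-Shilnikov theorem~\cite{shilnikov}, every sequence of
sufficiently large integers $m_1,m_2,\dots$ is realized by a trajectory that
alternately follows the homoclinic orbit and makes $m_n$ turns near the periodic
orbit. Level $1$ is almost empty during the turns. In each excursion its
population rises to about $s^2=1-\Delta/K_{12}$.

Now let each $m_n$ take one of two well separated values. Every binary sequence
then appears as a pattern of short and long pauses between bursts. Let $T$ bound
the time from one burst to the next. By Theorem~3, the population
$\langle S_{11}\rangle/N$ of a suitable product state reproduces the first
\begin{align}
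n=\Big\lfloor\frac{\ln(1/\zeta)}{36\Lambda T}\Big\rfloor
\end{align}
symbols of any such sequence, with error at most $\sqrt\zeta$. This is the
fluorescence signal proposed in Ref.~\cite{grass}. At fixed $\Lambda$ and with a
bounded number of driven modes, the number $2^n$ of records grows as a power of
$N$. The constants are crude, and the bound is not informative for ten ions.

\head{Summary:}
The classical limit of the trapped-ion $SU_3$ model has horseshoes on the whole
range (\ref{thr}), with three Raman couplings or with two. A second polynomial
integral exists only in two explicit families. Elsewhere the symmetric sector of
a large system has no few-body charges besides polynomials in the energy.
Product states follow the chaotic trajectories for times of order
$\ln(1/\zeta)$. We have not proved that the chaotic set has positive volume, that
horseshoes exist below the threshold, or that the level spacings follow random
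matrix theory.

\section*{Supplementary Material}

{\bf Proof of the Lemma:}
We use a Liouville-Green estimate~\cite{olver}. For a positive function
$\kappa(\xi)$, let $\ell=\kappa'/\kappa$, $f_1=\sqrt\kappa f$, and
$f_2=f_1'/\kappa$. Equation~(\ref{schr}) becomes
\begin{align}
&f_1'=\kappa f_2,\qquad f_2'=-(\kappa+R/\kappa)f_1,\nonumber\\
&R=V-\omega^2-\kappa^2+\ell^2/4-\ell'/2 .
\end{align}
Hence $\mathcal A=|f_1|^2+|f_2|^2$ obeys $|(\ln\mathcal A)'|\le|R|/\kappa$. If
$\kappa$ is continuous and $\ell$ jumps by $\delta\ell$, then $f_2$ jumps by
$f_1\delta\ell/(2\kappa)$. This changes $\ln\mathcal A$ by at most
$|\delta\ell|/(2\kappa)$.

Put $\eta_0=\sqrt\omega=s\tan\theta$ with $0<\theta<\pi/2$, and
$r_0=\sqrt{s^2+\omega}$. We choose
\begin{align}
\kappa=\max(|\eta|r,\kappa_0),\qquad
\kappa_0=\eta_0r_0=\frac{\omega}{\sin\theta}.
\end{align}
For $|\eta|>\eta_0$ we have $f_1=(|\eta|/r)^{1/2}g$ and
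$f_2=(cr/|\eta|)\partial_\eta f_1$, so $\mathcal A\to\mathcal A_\pm$ at the two
ends. Since $V$ and $\kappa$ are even,
\begin{align}
\tfrac12\ln(\mathcal A_+/\mathcal A_-)\le I_{\rm in}+I_0+I_{\rm out}.
\label{three}
\end{align}
Here $I_{\rm in}$ and $I_{\rm out}$ are the integrals of $|R|\,d\xi/\kappa$ over
$0<\eta<\eta_0$ and $\eta>\eta_0$, and $I_0$ is the jump term.

From $E\ge c^2$ we have
\begin{align}
\omega^2\ge c^2(E+1)\ge\lambda^2+2c^4 .
\label{om}
\end{align}
As $r^2<p$, the last term of $V$ lies between $-2c^2\eta^2$ and $\omega^2$.
Together with $c^2r^2=\lambda^2+c^2\eta^2$, this gives
\begin{align}
|V-\omega^2-\eta^2r^2|\le\omega^2+c^2\eta^2 .
\label{W}
\end{align}
Also $V\ge\eta^2r^2(1-2c^2r^2/p^2)\ge0$, because $p^2\ge4c^2r^2$.

In the inner region $R=V-\omega^2-\kappa_0^2$. It is at least
$-\omega^2-\kappa_0^2$. By Eq.~(\ref{W}) it is at most
$\omega^2+c^2\omega\le\omega^2+\kappa_0^2$. The region has length
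$\theta/\lambda$ in $\xi$, so
\begin{align}
I_{\rm in}\le\nu\,\theta\,(\sin\theta+1/\sin\theta).
\end{align}

In the outer region $\ell=c(2\eta+s^2/\eta)$, and
\begin{align}
0\le\frac{\ell^2}4-\frac{\ell'}2
=\lambda^2\Big(\frac12+\frac{3s^2}{4\eta^2}\Big)
\le\frac{3\lambda^2r^2}{4\eta^2}.
\end{align}
With Eq.~(\ref{W}) and $d\xi/\kappa=d\eta/(c\eta r^3)$, we find
\begin{align}
I_{\rm out}&\le\frac1c\int_{\eta_0}^\infty
\Big(\frac{\omega^2}{\eta r^3}+\frac{c^2\eta}{r^3}
+\frac{3\lambda^2}{4\eta^3r}\Big)d\eta\nonumber\\
&\le\frac{\omega}{cr_0}
\Big(\frac13+\frac{c^2}{\omega}+\frac{3\lambda^2}{8\omega^2}\Big).
\end{align}
In the first term we used $\eta\,d\eta=r\,dr$ and $\eta^2\ge\omega r^2/r_0^2$,
and in the third $r\ge r_0$. The jump contributes
\begin{align}
I_0=\frac{\ell(\eta_0)}{2\kappa_0}
=\frac{\omega}{cr_0}\Big(\frac{c^2}\omega+\frac{\lambda^2}{2\omega^2}\Big).
\end{align}

Now $\omega/(cr_0)=\nu\cos\theta$. With $z=c^2/\omega$, Eq.~(\ref{om}) gives
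$\lambda^2/\omega^2\le1-2z^2$. Therefore
\begin{align}
\frac{I_0+I_{\rm out}}{\nu\cos\theta}
\le\frac{29}{24}+2z-\frac74z^2\le\frac{29}{24}+\frac47<2 .
\end{align}
The right side of Eq.~(\ref{three}) is thus less than $\nu\chi(\theta)$, where
\begin{align}
\chi(\theta)=\theta\,(\sin\theta+1/\sin\theta)+2\cos\theta .
\end{align}
Since $d\chi/d\theta=\cos^2\theta\,(1-\theta\cot\theta)/\sin\theta\ge0$, we have
$\chi\le\chi(\pi/2)=\pi$. \hfill$\square$

\head{Proof of Theorem 2:}
Outside (i) and (ii), we can label the levels so that $K_{13}K_{23}\ne0$ and
$(\Delta,K_{12})\ne(0,0)$. Following Ziglin~\cite{ziglin}, we pass from an
integral to its leading term near an invariant sphere. The obstruction is an
irregular singular point, as in Morales-Ramis theory~\cite{morales}, but our
argument is elementary.

Every polynomial integral splits into integrals of definite parity under the
three sign flips. In Steps 1--4, $f$ is an integral that is even under all of
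them.

{\it Step 1: reduction to the transverse motion.} On the sphere $\psi_3=0$, put
$n=|\psi_1|^2$ and $\bar\psi_1\psi_2=x+i\tilde x$. Then
\begin{align}
h=\Delta n-K_{12}x^2,\qquad\tilde x^2=n(1-n)-x^2,
\end{align}
and $\dot x=-\Delta\tilde x$. If $\Delta\ne0$, we can write
$f=P_0(h,x)+\tilde xP_1(h,x)$ there, with polynomials $P_0,P_1$. The map
$\tilde x\to-\tilde x$ reverses time, so each term is conserved. Hence $P_0$ and
$\tilde x^2P_1^2$, as polynomials in $h$ and $x$, do not depend on $x$. Since
$\tilde x^2$ has positive degree in $x$, we get $P_1=0$. If $\Delta=0$, the
circles $x={\rm const}\ne0$ are orbits, and $f$ is an even polynomial in $x$.

In both cases $f=F(h)$ on the sphere, for a polynomial $F$. Suppose that
$f-F(h)$ does not vanish on all of $\mathbb{CP}^2$. Write
$\psi=(\sqrt{1-|w|^2}\,\phi,\,w)$, with $\phi$ a unit vector in $\mathbb C^2$,
and expand in $w=u+iv$. The lowest nonzero term $I$ is homogeneous of some
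degree $d\ge1$ in $(u,v)$ and polynomial in $\phi,\bar\phi$. It is conserved by
the linearized flow. We show that this is impossible.

{\it Step 2: a degree count.} Let an orbit have a parameter $z$ such that
$\dot z$ is a polynomial with leading term $\beta z^m$, $\beta\ne0$. Let the
linearized vector field be $\sum_{j\le m}z^jD_j$, where the $D_j$ are traceless
linear vector fields and $D_m$ is nondegenerate. Suppose that
$I=\sum_{j\le l}z^jI_j(u,v)$ with $I_l\ne0$. The two highest orders of $\dot I=0$
read
\begin{align}
D_mI_l=0,\qquad l\beta I_l+D_{m-1}I_l+D_mI_{l-1}=0 .
\end{align}
In eigencoordinates $w_\pm$ of $D_m$, the first equation gives
$I_l\propto(w_+w_-)^{d/2}$. This monomial does not occur in $D_mI_{l-1}$. It does
not occur in $D_{m-1}I_l$ either, because $D_{m-1}$ is traceless. Hence $l=0$.

{\it Step 3: $\Delta K_{12}\ne0$.} Treat $\phi$ and $\bar\phi$ as independent
variables on the smooth complex quadric $\bar\phi\cdot\phi=1$. With
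$\bar\phi=(r,c-iy)$, Eqs.~(\ref{loop}) and (\ref{nve}) remain valid for complex
$c\ne0$ and $s$.

We may assume that $I$ does not vanish identically on this complex curve. To see
this, note that where $\phi_1\bar\phi_1\ne0$, a complex phase rotation gives
$\phi_1=\bar\phi_1=r$, and then
\begin{align}
h=r^2\big[\Delta-K_{12}(\phi_2+\bar\phi_2)^2/4\big].
\end{align}
So the phase rotations of the curve fill this part of the set $h=0$, and $h$
vanishes there to first order. The rest of $h=0$ is the set
$\phi_1=\bar\phi_1=0$, of codimension two. If the phase-invariant polynomial $I$
vanishes on the curve, then $I/h$ is again a polynomial on the quadric, and we
replace $I$ by it. This can happen only finitely often.

Since $I$ is even in $r$, it is a polynomial in $y$ on the curve. Step~2 applies
with $z=y$, $m=2$, and
\begin{align}
D_2&=-K_{23}v\,\partial_u-K_{13}u\,\partial_v,\nonumber\\
D_1&=K_{23}c\,(v\,\partial_v-u\,\partial_u).
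\end{align}
Thus $I$ is independent of $y$, and $D_2I=D_1I=0$. So $I$ is proportional both to
$(K_{13}u^2-K_{23}v^2)^{d/2}$ and to $(uv)^{d/2}$, a contradiction.

{\it Step 4: exactly one of $\Delta$, $K_{12}$ vanishes.} Up to a time shift and
a uniformly rotating global phase, a generic orbit is
\begin{align}
\phi=a\,e^{i\Omega t}e_++b\,e^{-i\Omega t}e_-,\qquad\Omega\ne0,
\end{align}
with $a,b>0$ and $a^2+b^2=1$. The real orthonormal vectors $e_\pm$ are the basis
vectors if $K_{12}=0$, and $(1,\pm1)/\sqrt2$ if $\Delta=0$. Let $\Gamma$ be the
matrix ${\rm diag}(K_{13},K_{23})$ in this basis, and put $z=e^{2i\Omega t}$. The
Hamiltonian of the linearized motion is $-(zq+q_0+\bar q/z)/4$, where
\begin{align}
q&=\Gamma_{++}a^2\bar w^2+2\Gamma_{+-}ab|w|^2+\Gamma_{--}b^2w^2,\nonumber\\
q_0&=2\Gamma_{+-}ab\,(w^2+\bar w^2)+{\rm const}\,|w|^2 .
\end{align}
The form $q$ is nondegenerate, because $\det\Gamma\ne0$.

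For generic $a$, the restriction of $I$ to the orbit is a nonzero Laurent
polynomial in $z$. Step~2, applied to $z$ and to $1/z$ with $m=1$, shows that it
is independent of $z$. It therefore Poisson commutes with $q$, $\bar q$, and
$q_0$. This forces $q\propto\bar q$, so
$|\Gamma_{++}|a^2=|\Gamma_{--}|b^2$. As $a$ is generic, both diagonal entries
vanish and $\Gamma_{+-}\ne0$. Then $I\propto|w|^d$, which does not commute with
$q_0$. This is again a contradiction, so every even integral is a polynomial in
$h$.

{\it Step 5: other parities.} The product of the three flips is a global phase.
An integral $f$ of any other parity is therefore odd under two flips, and
vanishes on two invariant spheres. At least one of these has a nonzero coupling,
so $h$ is not constant on it. Since $f^2$ is even, $f^2=F(h)$. The polynomial $F$
vanishes on an interval, and $f=0$. \hfill$\square$

\head{Proof of the Corollary:}
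Let $\mathcal P_k$ be the finite-dimensional space of polynomials of degree at
most $k$ in $\bar\psi_\sigma\psi_{\sigma'}$, with the supremum norm on
$\mathbb{CP}^2$. On the real circle $(\cos\vartheta,\sin\vartheta)$ of a coupled
pair, $h$ is a trigonometric polynomial of degree exactly two in $2\vartheta$.
With Theorem~2, this shows that the integrals in $\mathcal P_k$ are spanned by
the $h^j$ with $j\le k/2$. On a fixed complement $\mathcal W$ of their span,
$\|\dot f\|\ge\gamma\|f\|$ for some $\gamma>0$.

An operator on the symmetric subspace is determined by its symbol, the
expectation value in $\psi^{\otimes N}$. The symbol of $A$ lies in
$\mathcal P_k$. Fix a basis of monomials of $\mathcal P_k$, and define $\hat f$
linearly by replacing $\bar\psi_\sigma\psi_{\sigma'}$ with $S_{\sigma\sigma'}/N$
in a fixed order. Then $\|\hat f\|\le C\|f\|$, with $C$ independent of $N$.

The symbols of $\hat f$ and $(H/N)^j$ are $f+O(\|f\|/N)$ and $h^j+O(1/N)$. For
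large $N$, every $A$ can therefore be written as $F(H)+\hat f$, with
$f\in\mathcal W$ and $\deg F\le k/2$. The operators $i[H,S_{\sigma\sigma'}/N]$
are $N$-independent quadratic polynomials in $S/N$, whose classical limit is the
flow (\ref{flow}). So the symbol of $i[H,\hat f]$ is $\dot f+O(\|f\|/N)$. For
large $N$,
\begin{align}
\|[H,A]\|\ge\frac\gamma2\|f\|\ge\frac{\gamma}{2C}\|A-F(H)\| .
\end{align}
\hfill$\square$

\head{Proof of Theorem 3:}
We adapt Pickl's counting method~\cite{pickl}. A condition on ${\rm tr}\,J^2$ of
this kind is known from equilibrium mean-field theory~\cite{basak}.

Let $\Psi$ be the state of the chain. Put $P=\ket{\psi(t)}\bra{\psi(t)}$,
$q=1-P$, and $n=\sum_i\langle q_i\rangle$, where subscripts label ions. For one
coupling $\alpha$, write
\begin{align}
\delta=\tau_\alpha-\bra\psi\tau_\alpha\ket\psi=b+b^\dagger+d,
\end{align}
with $b=P\tau_\alpha q$ and $d=q\delta q$. Then $\|b\|\le1$ and
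$\|d\|\le\|\delta\|\le2$.

By Eq.~(\ref{row}), $H_{\rm spin}$ is the sum of a scalar, the single-ion
generator of Eq.~(\ref{flow}) acting on each ion, and one term
$\frac12\sum_{ij}J_{ij}\delta_i\delta_j$ for each $\alpha$. The single-ion part
cancels the explicit time dependence of $q$. Let $J'$ be $J$ without its
diagonal. Then $\|J'\|\le2\Lambda$, and
$\sum_{ij}J_{ij}^2\le N\Lambda^2\zeta^2$. Only terms that change $\sum_iq_i$
affect $n$, so each coupling contributes to $|\dot n|$ at most
\begin{align}
&2\Big|\sum_{ij}J'_{ij}\langle b_ib_j\rangle\Big|
+2\Big|\sum_{ij}J'_{ij}\langle d_ib_j\rangle\Big|\nonumber\\
&\qquad+4\sum_i|J_{ii}|\,\|q_i\Psi\| .
\end{align}
By the Cauchy-Schwarz inequality, the second sum is at most $4\Lambda n$ and the
third at most $\Lambda\zeta\sqrt{Nn}$. For the first, $[b,b^\dagger]\le1$ gives
\begin{align}
\sum_i\Big\|\sum_jJ'_{ij}b_j^\dagger\Psi\Big\|^2
&\le\sum_i\Big\|\sum_jJ'_{ij}b_j\Psi\Big\|^2+\sum_{ij}J_{ij}^2\nonumber\\
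&\le4\Lambda^2n+N\Lambda^2\zeta^2 .
\end{align}
The first sum is thus at most $2\Lambda n+\Lambda\zeta\sqrt{Nn}$. Adding the
three couplings, we obtain
\begin{align}
\dot n\le36\Lambda n+18\Lambda\zeta\sqrt{Nn}.
\end{align}
Since $n(0)=0$, this implies $\sqrt{n/N}\le\frac\zeta2(e^{18\Lambda t}-1)$. The
single-ion density matrix, averaged over the chain, has fidelity $1-n/N$ with
$P$. It therefore differs from $P$ by at most $2\sqrt{n/N}$ in trace norm.
\hfill$\square$

\end{document}
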